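\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ext}{{\textstyle\bigwedge^2}}
\theoremstyle{plain}
\newtheorem*{mth}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{The weight hierarchy of Orthogonal Line-Grassmann Codes of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute every generalized Hamming weight of the code defined by the lines of a
non-degenerate quadric. The result holds for hyperbolic, parabolic and elliptic quadrics
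over all finite fields, as soon as the Witt index exceeds an absolute constant.
The main tool is a structure theorem for sets of lines which are nearly as large as the
span of their Pl\"ucker vectors allows.
\end{abstract}

\section{Introduction}
A set $\Omega$ of $N$ points spanning a vector space of dimension $K$ over $\FF_q$ defines
a projective $[N,K]$-code $\cC(\Omega)$. Its $r$-th \emph{higher weight} $d_r$ is the least
size of the support of an $r$-dimensional subcode. The sequence $d_1<\dots<d_K=N$, which
starts with the minimum distance, is the \emph{weight hierarchy} of the code. If $M(s)$
denotes the largest number of points of $\Omega$ in a subspace of vector dimension $s$,
then
\[ d_r=N-M(K-r); \]
see \cite{TV}. So, to know the hierarchy is to know the size of the largest linear sections
of $\Omega$ in every dimension.

Let $V$ be a vector space of dimension $m=2n+e$ over $\FF_q$, with a non-degenerate
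quadratic form $\eta$ of Witt index $n$. The quadric is hyperbolic, parabolic or elliptic
for $e=0,1,2$ respectively. Let $\Delta\subseteq\PG(\ext V)$ be the Pl\"ucker image of the
set of its lines. The \emph{orthogonal line-Grassmann code} $\cC(\Delta)$ has
\[ N=\frac{(q^n-1)(q^{n-1}-1)(q^{n+e-1}+1)(q^{n+e-2}+1)}{(q-1)(q^2-1)},\qquad K=\kappa_m, \]
where $\kappa_w:=\binom w2$ for $q$ odd and $\kappa_w:=\binom w2-1$ for $q$ even.

These codes go back to Cardinali and Giuzzi \cite{CG13}. For $e=1$, the value
$d_1=q^{4n-5}-q^{3n-4}$ was found in \cite{CGKP} for $q$ odd and in \cite{CG18} for $q$
even. Recently Kaipa and Gupta \cite{KG} obtained the first $n+e-1$ higher weights for $q$
odd and all $e$, out of about $2n^2$. For the code of \emph{all} lines of a projective
space, Ghorpade, Johnsen, Patil and Pillai \cite{GJPP} showed that the largest sections are
Schubert unions, as conjectured in \cite{HJR}.

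Here we determine the whole hierarchy of $\cC(\Delta)$ for all $q$ and all large $n$.
For an integer $d$ put
\[ [d]:=\frac{q^d-1}{q-1},\qquad
\vartheta(d):=\begin{cases}q^{n-1}&d\le 2n\\ 0&d=2n+1\\ -q^n&d=2n+2,\end{cases}\qquad
h(d):=[d-1]+\min\{q^{d-1},\vartheta(d)\}. \]
We define two functions $M_1$ and $M_2$. Each is taken to be $0$ outside the stated range.

Put $\sigma_0:=0$ and $\sigma_a:=am-\binom{a+1}2-1$ for $a\geq1$. If
$\sigma_a\le s<\sigma_{a+1}$ with $a\le n/2$, let $b:=a+1+s-\sigma_a$,
$f:=\min\{a+b+1,m\}$ and
\begin{align*}
\rho(a,b)&:=q^a([b-3]-[a])+q^{f-4}+q^{a-1}\min\{q^{b-1},\vartheta(f)\},\\
M_1^\circ(s)&:=\sum_{i=0}^{a-1}q^i\bigl([m-3]+\vartheta(m)/q-[i]\bigr)+\rho(a,b).
\end{align*}
Set $M_1(s):=M_1^\circ(s)$, except that $M_1(s):=M_1^\circ(s)+2^{m-5}$ when $q=2$ and
$s=3m-9$.

If $s=\kappa_w+t$ with $11n/10\le w<m$ and $0\le t<w$, let $j:=\max\{2n-w,0\}$ and
\[ M_2(s):=\lambda_w+\gamma(w,t),\qquad
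\lambda_w:=\frac{h(w)\bigl([w-3]+\vartheta(w)/q\bigr)+q^{w-3}[j]}{q+1}. \]
Here $\gamma(w,t):=h(t)(q^{w-3}-q^{w-n-2})$ for $j=0$, while for $j>0$
\[ \gamma(w,t):=\begin{cases}
q^{w-2}[t]-q^{n-2}[\max\{0,t-j+1\}] & t<j+e\\
q^{w-3}([t]-1)+q^{2n-4} & j+e\le t<n,\ e=0\\
q^{w-3}([t]-1)+\max\{q^{2n-4},\,q^{2n-3}-q^{n-2}t^*\} & j+e\le t<n,\ e>0\\
q^{w-3}(h(t)-1) & t\ge n.
\end{cases} \]
In the third line $t^*:=[t]$, except that $t^*:=q+[e]$ when $(e,j,t)$ is $(1,2,3)$,
$(2,1,3)$ or $(2,2,4)$.

\begin{mth}
There is an absolute constant $n_0$ such that, for every $n\ge n_0$, every
$e\in\{0,1,2\}$ and every prime power $q$, the higher weights of the orthogonal
line-Grassmann code are
\[ d_r=N-\max\{M_1(K-r),\,M_2(K-r)\},\qquad 1\le r\le K. \]
\end{mth}

The case $w=m-1$ gives the beginning of the hierarchy.

\begin{corollary}
For $n\ge n_0$, $e\in\{1,2\}$ and $1\le r\le m-1$,
\[ d_r=\bigl(h(m-1)-h(m-1-r)\bigr)\bigl(q^{m-4}-q^{m-n-3}\bigr). \]
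\end{corollary}

For $q$ odd and $r\le n+e-1$, our values agree with \cite[Theorem 1.3]{KG}. We do not
compute $n_0$. Some restriction on $n$ is necessary; see Remark~\ref{rem}.

Roughly speaking, $M_1$ counts the lines meeting a totally singular subspace and $M_2$
counts the lines contained in a subspace. These are the polar counterparts of the two
Schubert unions singled out in \cite{HJR,GJPP}. Unlike there, the position of the subspaces
with respect to $\eta$ matters, and four sporadic configurations occur.

Section~\ref{pre} contains the counting formulas and the structure theorem
(Theorem~\ref{structure}), which concerns arbitrary sets of lines. In Section~\ref{main} we
construct the extremal sections and use that theorem to show that no section is larger.

\section{Preliminaries}\label{pre}
All dimensions are vector dimensions, and a line is identified with its Pl\"ucker point.

To prove the Main Theorem it is enough to rule out a sequence of counterexamples with
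$n\to\infty$, along which $q$ may vary arbitrarily. Asymptotic notation refers to such a
sequence, and we pass to subsequences freely. We write $X\lesssim Y$ if $X\le q^{O(1)}Y$,
and $X\ll Y$ if $X\le q^{-k}Y$ for some $k\to\infty$. Along a subsequence, one of $X\ll Y$
and $X\gtrsim Y$ always holds.

\subsection{Subspaces of a quadratic space}
Let $\beta$ be the polar form of $\eta$. For $X\le V$ of dimension $d$, let $\Rad(X)$ be the
space of singular vectors of $X\cap X^\perp$. Let $r_X$ be its dimension and $n_X$ the
largest dimension of a totally singular subspace of $X$. Then $d+r_X=2n_X+e_X\le m$ with
$e_X\in\{0,1,2\}$. Put $\theta_X:=q^{n_X-1},\,0,\,-q^{n_X}$ for $e_X=0,1,2$ respectively.

Denote by $\nu(X)$ and $\lambda(X)$ the numbers of singular points and of totally singular
lines of $X$, and by $\deg_X(x)$ the number of these lines through a singular point $x$.
The standard point count for quadrics \cite{HT}, applied to $X$ and to
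$(X\cap x^\perp)/x$, gives
\begin{gather}
\nu(X)=[d-1]+\theta_X,\qquad
\deg_X(x)=[d-3]+\theta_X/q+q^{d-3}\,\mathbf 1_{x\in\Rad(X)},\label{deg}\\
\lambda(X)=\frac{\nu(X)([d-3]+\theta_X/q)+q^{d-3}[r_X]}{q+1}
=\frac{[d-1][d-3]}{q+1}+\frac{[d-2]}q\,\theta_X+O(q^m).\label{lam}
\end{gather}
In particular $\nu(X)\le h(d)$. If $X$ is not totally singular, then
$\nu(X)\le[d-1]+q^{d-2}$.

Call $X$ \emph{rich} if $d\ge n$ and $\theta_X=\vartheta(d)$. This means that $n_X=n$ and
$e_X=\max\{0,d-2n\}$. If $d\geq n$ and $X$ is not rich, then
$\theta_X\le\vartheta(d)-q^{n-2}$. So, for $\dim W=w\ge11n/10$,
\begin{equation}\label{rich}
\lambda(W)=\lambda_w\ \text{ if $W$ is rich},\qquad
\lambda(W)\le\lambda_w-q^{n+w-7}\ \text{ otherwise}.
\end{equation}
The rich subspaces of dimension at most $2n$ are those lying between a generator (a totally
singular $n$-space) and a non-degenerate hyperbolic subspace of dimension $2n$. Consequently,
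two nested rich subspaces belong to a complete flag all of whose members satisfy
$\nu(X)=h(\dim X)$.

For an alternating form $\varphi$ on $W$, let $\rk(\varphi)$ be the least rank of a bilinear
form $\varphi+c\beta|_W$ with $c\in\FF_q$. The next lemma is a standard character sum
computation.

\begin{lemma}\label{fourier}
Let $\dim W=w\ge11n/10$ and let $\Phi$ be a space of alternating forms on $W$. The number of
totally singular lines of $W$ on which $\Phi$ vanishes is
\[ \Bigl(\frac1{|\Phi|}\sum_{\varphi\in\Phi}q^{-\rk(\varphi)}+\varepsilon\Bigr)
\frac{q^{2w-3}}{|\mathrm{GL}(2,q)|},\qquad |\varepsilon|\ll1. \]
\end{lemma}
\begin{proof}
Let $\chi$ be a non-trivial additive character. The proportion of pairs $(x,y)\in W^2$ with
$\eta(x)=\eta(y)=\beta(x,y)=0$ and $\Phi(x,y)=0$ is the mean of
\[ \chi\bigl(c_1\eta(x)+c_2\eta(y)+c\beta(x,y)+\varphi(x,y)\bigr) \]
over all $x,y,c_1,c_2,c,\varphi$. The rank $R$ of $\beta|_W$ is at least $2w-m-1$, which
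tends to infinity. If $(c_1,c_2)\ne(0,0)$, the mean over $x,y$ has modulus at most
$q^{-R/2}$. Otherwise it is $q^{-\mathrm{rank}(\varphi+c\beta)}$, and for each $\varphi$ at
most one $c$ gives rank less than $R/2$. The proportion of dependent pairs is $\ll1$.
\end{proof}

For $q$ odd and $c\neq0$ the rank of $\varphi+c\beta$ is at least $R/2$, and for $q$ even
this form is alternating. So $\rk(\varphi)\ge2$ unless $\varphi\in\langle\beta|_W\rangle$.
By the lemma, the totally singular lines of $W$ span a space of dimension exactly
$\kappa_w$.

\subsection{Two lemmas on spaces of matrices}
The first lemma is a variant, valid over every field, of a classical argument of Flanders
\cite{Fl}.

\begin{lemma}\label{flanders}
Suppose that all members of a linear space of maps $P\to Q$ have rank at most $k$. Then they
all send one subspace of codimension at most $2k$ into one subspace of dimension at most
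$2k$.
\end{lemma}
\begin{proof}
We may assume that some member $T$ has rank $k$. Let a member $T'$ induce a map
$\ker T\to Q/\mathrm{im}\,T$ of rank $l$. In suitable bases, $T$ and $T'$ have corresponding
submatrices $\left(\begin{smallmatrix}I_k&0\\0&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}X&Y\\Z&I_l\end{smallmatrix}\right)$. Adding the ranks of $T'$ and
$T+T'$, we get
\[ 2k\ge 2l+\mathrm{rank}(X-YZ)+\mathrm{rank}(I_k+X-YZ)\ge2l+k. \]
So $l\le k/2$. Now apply induction to the space of induced maps.
\end{proof}

\begin{lemma}\label{rankone}
Let $T\le P\otimes Q$ have dimension $t$ and contain a tensor of rank at least $2$. Then
$T$ has at most $[t-1]+q$ points of rank one, and at most two if $t=2$.
\end{lemma}
\begin{proof}
A line with three points of rank one consists of such points. If there is no such line,
there are at most $[t-1]+1$ of them. Otherwise, by symmetry, some space
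$Y_x:=\{y:x\otimes y\in T\}$ has dimension at least $2$. Choose a basis $x_1,x_2,\dots$ of
$P$, at each step maximizing $t_i:=\dim Y_{x_i}$. Then $\sum t_i\le t$, and the number of
points of rank one is at most
\begin{equation}\label{greedy}
\sum_i q^{i-1}[t_i].
\end{equation}
If $t_2=0$, this is at most $[t-1]$. If $t_2>0$, it is a sum of at most $t$ powers of $q$,
whose exponents fill an interval starting at $0$ and include $1$ twice.
\end{proof}

\subsection{A structure theorem for large sets of lines}
In this subsection no form is involved and $m$ is arbitrary. Let $\dim U\le m$, and let
$L\le\ext U$ have dimension at most $s$, where $s\le\binom m2$. For a point $x$ put
$L_x:=\{y:x\wedge y\in L\}$, and call $d(x):=\dim L_x-1$ the \emph{degree} of $x$.

\begin{lemma}\label{cost}
{\rm a)} If $x_1,\dots,x_l$ are independent, then $\sum_i(d(x_i)-i+1)\le s$ and
$\sum_i d(x_i)\le2s$.

{\rm b)} If at least $q^{b+2}$ points have degree at least $d$, then
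$\max\{b,d\}^2-(b-d)^2\le2s$.
\end{lemma}
\begin{proof}
a) Put $A_i:=\langle x_1,\dots,x_i\rangle$. Filtering $L$ by the spaces $A_i\wedge U$ gives
$\sum_i\dim L_{x_i}/(L_{x_i}\cap A_i)\le s$, whence the first inequality. For the second, add
the same inequality for the reverse order, and use
$A_i\cap\langle x_i,\dots,x_l\rangle=x_i$.

b) If $b\le d$, part a) applied to $b$ of the points gives $s\ge bd-b^2/2$, as required.
Let $b>d$ and let $Y$ be the given set. For $y\in Y$ fix a $(d+1)$-space $B_y\le L_y$ through
$y$. By averaging, some $y_1\in Y$ lies in at most $[d+1]$ of the $B_y$. Projection from $y_1$
lowers $\dim L$ by at least $d$, and leaves at least $(|Y|-[d+1])/q$ points of degree at least
$d$. After $b-d$ such steps at least $q^{d+2}-[d+1]\geq[d]$ points remain. Applying a) to $d$
of them, we get $s\ge d(b-d)+d^2/2$.
\end{proof}

Assume $m_0:=\min\{m,s\}\to\infty$, and define
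\[ z:=\sqrt{2s},\qquad G(y):=2y-\sqrt{\max\{z^2,y^2-z^2\}},\qquad D:=\max\{2z,G(m_0)\}. \]
The function $G$ has slope greater than $1/2$, and $G(y)=2z$ for $z=3y/5$. Hence
\begin{equation}\label{ranges}
\begin{aligned}
D=G(m_0)+O(1)&\ \Longrightarrow\ z\le(\tfrac35+o(1))m_0,\quad
 G(m_0)-m_0\le(\tfrac13+o(1))z;\\
D=2z+O(1)&\ \Longrightarrow\ z\ge(\tfrac35-o(1))m_0,\quad m_0=m.
\end{aligned}
\end{equation}
A \emph{flag} is now a pair $(x,\ell)$, where $\ell\in\PG(L)$ is a line and $x\in\ell$. The
\emph{level} of $x$ in a set $F$ of flags is the least $d$ such that $x$ occurs in at most
$[d]$ members of $F$. It does not exceed $d(x)$.

\begin{lemma}\label{flags}
Every set $F$ of flags has $|F|\lesssim q^D$. If $|F|\gtrsim q^D$, there are
$b,d\le\dim U$ such that $\gtrsim q^b$ points have level $d\geq1$, and one of the following
holds:
\begin{enumerate}
\item[\rm(i)] $D=2z+O(1)$, and both $b$ and $d$ are $z+O(1)$;
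\item[\rm(ii)] $D=G(m_0)+O(1)$, $\max\{b,d\}=m_0-O(1)$ and
$\min\{b,d\}=G(m_0)-m_0+O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each level $d\ge1$ which occurs, let $b\ge0$ be least such that fewer than $q^{b+3}$
points have level $d$. These points carry at most $q^{b+d+3}$ flags. Put $y:=\max\{b,d\}$ and
$u:=|b-d|$, so that $b+d=2y-u$. Lemma~\ref{cost} gives $y^2\le z^2+u^2$ and $y\le m_0$.

If $u\le z$, then $y\le z+(\sqrt2-1)u$, so $b+d\le2z-u/6$. If $u>z$, then
$b+d\le G(y)\le G(m_0)-(m_0-y)/2$. Thus $b+d\le D$. Moreover, if $b+d\ge D-k$, then (i) or
(ii) holds with errors $O(k+1)$. In particular there are only $O(k+1)$ such levels. So the
levels with $b+d\le D-k$ carry $\lesssim q^{D-k/2}$ flags altogether, and both assertions
follow.
\end{proof}

\begin{theorem}\label{structure}
Let $S\subseteq\PG(L)$ be a set of lines with $|S|\gtrsim q^D$. Along a subsequence, one of
the following holds.
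\begin{enumerate}
\item[\rm(I)] $D=G(m_0)+O(1)$ and, for every $k\to\infty$, all but $\ll q^D$ lines of $S$
contain a point of degree at least $m_0-k$.
\item[\rm(II)] $D=2z+O(1)$, and all but $\ll q^D$ lines of $S$ lie in a subspace $W$ of
dimension $z+O(1)$ such that $L\cap\ext W$ has bounded codimension in $\ext W$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume $\dim U=m$. There are two cases. If $D-G(m_0)\to\infty$, take any $k\to\infty$
and put $S_0:=S$. If $D-G(m_0)$ is bounded and (I) fails, take $k\to\infty$ such that the set
$S_0$ of lines of $S$ without points of degree at least $m_0-k$ has $|S_0|\gtrsim q^D$. In both
cases we may decrease $k$, so that it is even and $k=o(z)$. We shall prove (II).

Among all flags on the lines of $S_0$, let $F$ consist of those whose point has level less
than $z-k$.

\begin{claim}\label{low}
$|F|\ll q^D$.
\end{claim}
\begin{proof}
Suppose $|F|\gtrsim q^D$. Alternative (i) of Lemma~\ref{flags} is impossible for $F$. So we
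are in the second case, and $D\le(6/5+o(1))m_0$ by \eqref{ranges}.

Project $U$ onto a random quotient of dimension $m':=m_0-k/2$, and fix $\ell\in S_0$. The line
$\ell$ meets the kernel with probability $\lesssim q^{-m'}$. It meets $\lesssim q^{m_0-k}$
other lines of $S_0$, and each of them has the same image as $\ell$ with probability
$\lesssim q^{-m'}$. For each of the $\lesssim q^D$ lines skew to $\ell$, this probability is
$\lesssim q^{-2m'}$. The sum of all these probabilities tends to $0$. So some projection maps
at least half of $F$ injectively to a set $F'$ of flags.

Apply Lemma~\ref{flags} to $F'$, with the same $m$ and $s$. Alternative (ii) fails, because
$b,d\le m'$. Alternative (i) implies $m_0=m$. But then at most $q^{k/2}$ points have the same
image, so all levels in $F'$ are at most $z-k/2+2$. This contradicts (i).
\end{proof}

Apply Lemma~\ref{flags} to the flags of $S_0$ outside $F$. Alternative (ii) is excluded by
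hypothesis in the first case. In the second it is excluded by \eqref{ranges}, since the levels
lie between $z-k$ and $m_0-k$. Hence $D=2z+O(1)$, and there are $z-O(1)$ independent points of
degree at least $z-O(1)$.

Recall that $\sum d(x_i)\le z^2$ for independent points. So the points of degree at least
$z/2$ span a space $W_1$ of dimension $z+O(1)$. By Claim~\ref{low}, it contains all but
$\ll q^D$ lines of $S_0$. In the second case $z=(3/5+o(1))m$. Extend an independent set of
points of degree at least $m-k$ by points of degree at least $z-O(1)$. The same inequality
shows that the set has bounded size, so $|S\setminus S_0|\lesssim q^m\ll q^D$. Thus $W_1$
contains all but $\ll q^D$ lines of $S$.

Let $\Phi$ be the space of alternating forms on $W_1$ annihilating $L\cap\ext W_1$. For a
vector $x\in W_1$ put $\delta(x):=\dim\{\varphi(x,\cdot):\varphi\in\Phi\}$. This is the
codimension of $L_x\cap W_1$ in $W_1$, and $\delta(x+y)\le\delta(x)+\delta(y)$. As $W_1$
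contains $\gtrsim q^{2z}$ lines of $S$, the function $\delta$ is bounded on a set $Y$ of
$\gtrsim q^z$ vectors.

Consider, along all subsequences, subspaces $Z\le W_1$ of constant dimension such that
$\delta\to\infty$ uniformly on $Z\setminus\{0\}$. The translates of $Y$ by the vectors of $Z$
are eventually disjoint. So there is a largest possible $\dim Z$, and we fix a $Z$ attaining
it. By maximality there is a constant $k_1$ such that every coset of $Z$ meets
\[ W:=\{x\in W_1:\delta(x)\le k_1\}. \]
If $x,y,x+y+v\in W$ with $v\in Z$, then $\delta(v)\le3k_1$, so $v=0$. Therefore $W$ is a
subspace, $W_1=W\oplus Z$, and $\delta\to\infty$ uniformly outside $W$. It follows that only
$\ll q^{2z}$ lines of $S$ lie in $W_1$ and not in $W$.

Finally, apply Lemma~\ref{flanders} to the maps $\Phi|_W\to W^*$,
$\varphi\mapsto\varphi(x,\cdot)$, with $x\in W$. We get a subspace $\Phi_0$ of bounded
codimension in $\Phi|_W$, and a subspace $Q\le W^*$ of bounded dimension, with
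$\varphi(x,\cdot)\in Q$ for all $\varphi\in\Phi_0$ and $x\in W$. Then $\Phi_0\le\ext Q$. So
$\dim\Phi|_W$ is bounded, which completes (II).
\end{proof}

\begin{corollary}\label{small}
If $s\le m$ and $|S|\gtrsim q^s$, then all but $\ll q^s$ lines of $S$ pass through one point,
of degree $s-O(1)$.
\end{corollary}
\begin{proof}
Here $D=s+O(1)$, so (I) holds. By Lemma~\ref{cost}, at most one point has degree greater than
$(s+1)/2$.
\end{proof}

\section{Proof of the Main Theorem}\label{main}
We have to show that $M(s)=\max\{M_1(s),M_2(s)\}$ for $0\le s<K$. The integers $a,b,f,w,t,j$
are attached to $s$ as in the Introduction. Section~\ref{lower} gives the lower bound.
Sections~\ref{star} and~\ref{clique} give the upper bound in the two cases of
Theorem~\ref{structure}.

\subsection{The two families of sections}\label{lower}
For $A$ totally singular, let $\St(A)$ be the kernel of the functional
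$x\wedge y\mapsto\beta(x,y)$ on $A\wedge V$, where $x\in A$. It has dimension
$\sigma_{\dim A}$ and contains all lines of $\Delta$ meeting $A$.

\begin{lemma}\label{row}
Let $a\le n/2$ and $a<b<m$. Consider subspaces $A'<A\le B$ of dimensions $a,a+1,b$, with $A'$
totally singular. The largest possible number of lines of $\Delta$ which lie in $B$, meet $A$
and miss $A'$ is $\rho(a,b)$. Furthermore, $M(s)\ge M_1(s)$.
\end{lemma}
\begin{proof}
If $b\le n$, then $\rho(a,b)=q^a([b-1]-[a])$ is the number of all lines in this position. It is
attained when $B$ is totally singular.

Let $b>n$. If $A$ is not totally singular, then $A\setminus A'$ has at most $q^{a-1}$ singular
points, none of them in $\Rad(B)$. The number of lines is then at most
$q^{a-1}([b-3]+q^{n-2})<\rho(a,b)$. If $A$ is totally singular, by \eqref{deg} the number is
\[ q^a([b-3]-[a])+q^{a-1}\theta_B+q^{b-3}y, \]
where $y$ counts the points of $\Rad(B)$ in $A\setminus A'$. Put $f':=b+r_B\le m$. Then
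$\theta_B\le\vartheta(f')$ and $q^{b-3}y\le q^{\min\{f,f'\}-4}$. This proves the bound when
$f'\ge f$ or $f\le2n$. Otherwise the last term falls short of $q^{f-4}$ by at least
$q^{2n-4}$, while the middle term is $O(q^{a+n})$.

For equality, take a non-degenerate subspace $V'$ of index $n$ and dimension $\max\{f,2n\}$.
Let $R\le V'$ be totally singular of dimension $\dim V'-b$, and put $B:=R^\perp\cap V'$. In a
generator of $B$ choose $A$ with $A\cap R$ as large as possible, and $A'$ not containing
$A\cap R$.

Adding all lines of $\Delta$ which meet $A'$, we get $M_1^\circ(s)$ lines. They lie in
$(A'\wedge V+A\wedge B)\cap\St(A)$, which has dimension at most $\sigma_a+b-a-1=s$.

Finally let $q=2$, and let $x_1,x_2,x_3$ span a totally singular plane. The space
$\sum_i x_i\wedge x_i^\perp$ has dimension $3m-9$. It contains the lines of $\Delta$ through
$\sum_{i\in I}x_i$ which are orthogonal to all $x_i$ with $i\in I$. Over all
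$I\neq\emptyset$, this gives
\[ 3[m-3]+3[m-4]+[m-5]+7\vartheta(m)/2-14=M_1^\circ(3m-9)+2^{m-5} \]
lines.
\end{proof}

From the formula for $\rho$ we read off that
\begin{equation}\label{incr}
\rho(a,b)-\rho(a,b-1)\gtrsim q^{a+b}\qquad(b\geq a+2).
\end{equation}

Now take $A<W<W'$ of dimensions $t,w,w+1$. The \emph{quasi-clique} $C(A,W,W')$ consists of the
lines of $\Delta$ in $W$, together with those in $W'$ which meet $A$. Its span has dimension at
most $\kappa_w+t$, and
\begin{equation}\label{qc}
|C(A,W,W')|=\lambda(W)+\sum_{x\in A\text{ singular}}\bigl(\deg_{W'}(x)-\deg_W(x)\bigr).
\end{equation}
Suppose that $W$ is rich, and put $R:=\Rad(W)$, so that $\dim R=j$. If $j=0$, every summand in
\eqref{qc} is $q^{w-3}-q^{w-n-2}$. If $j>0$, there are two possibilities. Either
$W'\le R^\perp$, which needs $e>0$, and then $\theta_{W'}=0$ and $\Rad(W')=R$. Or $W'$ is rich,
and $R':=\Rad(W')$ is a hyperplane of $R$. By \eqref{deg} the summands are as follows:
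\begin{equation}\label{table}
\begin{array}{l|l|l}
 & x\in R & x\notin R\\ \hline
W'\le R^\perp & q^{w-2}-q^{n-2} & q^{w-3}-q^{n-2}\\
W'\not\le R^\perp & q^{w-2}\text{ if }x\in R',\quad 0\text{ if }x\notin R' & q^{w-3}.
\end{array}
\end{equation}

\begin{lemma}\label{column}
Let $w\geq 11n/10$. Every quasi-clique has at most $\lambda_w+\gamma(w,t)$ lines. Furthermore,
$M(s)\ge M_2(s)$.
\end{lemma}
\begin{proof}
By \eqref{deg} and \eqref{lam}, the size \eqref{qc} differs from a quantity depending only on
$q,w,t$ by
\[ \frac{[w-2]-[t-1]}q\,\theta_W+\frac{[t-1]}q\,\theta_{W'}+q^{w-3}\theta_A+O(q^m). \]
The three $\theta$'s can be maximized simultaneously. So in a largest quasi-clique $W$ is rich
if $t\le w-2$. If $t=w-1$, then $A$ and $W'$ are rich. In that case the quasi-clique does not
depend on $W$, and we may choose $W$ rich.

For $j=0$, the largest sum in \eqref{qc} is therefore $\gamma(w,t)$. Let $j>0$. For
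$W'\le R^\perp$ the largest sum is
\begin{equation}\label{P}
h(t)(q^{w-3}-q^{n-2})+q^{w-3}(q^{\min\{t,j\}}-1).
\end{equation}
For $W'\not\le R^\perp$, the sum is $q^{w-3}(\nu(A)+q^{\dim(A\cap R)}-1)$ if $A\cap R\le R'$,
and $q^{w-3}(\nu(A)-1)$ otherwise. In the former case $A$ contains no generator, since all
generators of $W$ contain $R$. So the largest sum is
\begin{equation}\label{H}
q^{w-3}\bigl([t]+q^{\min\{t,j-1\}}-1\bigr)\ \text{ for }t<n,\qquad
q^{w-3}(h(t)-1)\ \text{ for }t\ge n.
\end{equation}
Since $w+j=2n$, both \eqref{P} (for $e>0$) and \eqref{H} are at most $\gamma(w,t)$. The larger
of them equals $\gamma(w,t)$ when $t\ge j+e$, apart from the three exceptional triples.

For $t<j+e$, fix a point $x\in R$ and a space $B$ of dimension $w+t$ with $W\le B\le x^\perp$.
Add to the lines of $\Delta$ in $W$ those of $B$ through $x$. By \eqref{table}, this adds
\begin{equation}\label{R}
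q^{w-2}[t]-q^{n-2}\bigl[\dim(B\cap R^\perp)/W\bigr]
\end{equation}
lines. As $R^\perp$ has codimension $j-1$ in $x^\perp$, the maximum of \eqref{R} is
$\gamma(w,t)$.

For the exceptional triples we have $t=j+e$. Take $B=x^\perp$, and add also the lines of
$C(A,W,W')$, where $W'\le R^\perp$ and $A$ is a totally singular line containing $R$. This costs
one more dimension, and by \eqref{table} it gives $M_2(s)$ lines.
\end{proof}

From now on $S\subseteq\Delta$ has $M(s)$ elements and spans a space $L$ of dimension at most
$s$. By maximality, $\dim L=s$ and $S=\Delta\cap\PG(L)$.

Suppose $s\ge\sigma_1=m-2$. Where $M_1$ is defined, $G(m_0)=m+a+O(1)$ and
$M_1(s)\gtrsim q^{m+a}$. Where $M_2$ is defined, $z=w+O(1)$ and $M_2(s)\gtrsim q^{2w}$. By
\eqref{ranges}, $D=G(m_0)+O(1)$ implies $a\le(1/5+o(1))m$, and $D=2z+O(1)$ implies
$w\ge(3/5-o(1))m$. Hence $|S|\gtrsim q^D$, and Theorem~\ref{structure} applies.

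\subsection{Size of $S$ in Case (I)}\label{star}
Assume that either $a=0$ or Case (I) holds. In particular $a\le(1/5+o(1))m$.

\begin{lemma}\label{starcore}
If $\St(A')\le L$ for a totally singular $a$-space $A'$, then $|S|\le M_1^\circ(s)$.
\end{lemma}
\begin{proof}
Put $l:=s-\sigma_a=b-a-1$. The lines of $S$ missing $A'$ project to a set $\overline S$ of
lines of $V/A'$. It spans at most $l$ dimensions, and the fibres have size at most $q^{2a}$.
Suppose that more than $\rho(a,b)$ lines miss $A'$. For $b\le n$ this is absurd, since
$\rho(a,b)=q^{2a}[l]$.

So $l\to\infty$ and $|\overline S|\gtrsim q^l$. By Corollary~\ref{small} there are
$A'<A\le B$, with $\dim A=a+1$ and $\dim B\le b$, such that all but $\ll q^{a+b}$ of the lines
missing $A'$ lie in $B$ and meet $A$. If $\dim B=b$, all of them do. This contradicts
Lemma~\ref{row} and \eqref{incr}.
\end{proof}

This settles $a=0$, so let $a\ge1$.

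\begin{lemma}\label{centre}
All but $\ll q^{m+a}$ lines of $S$ meet a subspace $A$ of dimension at most $a+1$, which is
spanned by singular points of degree $m-O(1)$.
\end{lemma}
\begin{proof}
Let $A_k$ be spanned by the singular points of degree at least $m-1-k$. By (I), for some
constant $k$ at least half of the lines of $S$ contain such a point. So $\dim A_k\ge a-O(1)$.
In the first inequality of Lemma~\ref{cost}, $a-O(1)$ such points contribute $s-O(m)$. Each
further point of degree at least $m/2$ contributes at least $m/4$, as long as its index is at
most $m/4$. Hence $\dim A_k\le a+O(1)$, uniformly for $k\le m/2-1$.

Choose a subsequence and a constant $k_1$ for which $\dim A_{k_1}-a$ is constant and as large as
possible. Put $A:=A_{k_1}$. Then $A_k=A$ for some $k\to\infty$. So, by (I), all but
$\ll q^{m+a}$ lines meet $A$.

Suppose $\alpha:=\dim A=a+1+i$ with $i\ge1$. Let $k$ be least such that $A_k$ has bounded
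codimension in $A$ along a subsequence. Lemma~\ref{cost} gives
\[ \sigma_\alpha-k\alpha-O(1)\le s<\sigma_{a+1}\le\sigma_\alpha-i(m-\alpha). \]
As $\alpha\le(1/5+o(1))m$, we get $k\ge4i$. Only $\ll q^{m+a}$ lines meet $A_{k-1}$. Every other
point of $A$ lies on at most $[m-2-k]+q^{n-2}$ lines of $S$. So
$|S|\le(q^{2+i-k}+o(1))[a][m-3]$. Since $2+i-k<0$, this contradicts $|S|\ge M_1^\circ(s)$.
\end{proof}

We now count the lines meeting $A$. As in \cite{CGKP,CG18}, where a single form is treated, this
leads to a count of eigenvectors.

Let $A\le U$ be vector spaces with $\dim A=a+1$, and let $\iota$ be the inclusion. Let
$\Psi\le\Hom(A,U)$ contain $\iota$ and have dimension $c+1\ge2$. Call $\Psi$ \emph{elementary}
if it is the sum of $\langle\iota\rangle$ and a space of maps of rank at most one. Put
\[ \mu(\Psi):=\sum_{x\in\PG(A)}q^{1-\dim\Psi x},\qquad
\mu^*(c):=[a]+q^{a-c}+(q-1)q^{\min\{c,a+1\}-c-1}. \]
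The function $\mu^*$ is strictly decreasing.

\begin{lemma}\label{operators}
Suppose that $\Psi$ is not elementary. Then $\mu(\Psi)\le\mu^*(c)$, with equality only if
$\Psi\le\End(A)$. The one exception occurs when $q=a=c=2$ and $\Psi$ is the algebra of diagonal
matrices in some basis of $A$; then $\mu(\Psi)=\mu^*(2)+1/4$.
\end{lemma}
\begin{proof}
Let $a=1$. There is no common eigenvector, so $\dim\Psi x\ge2$ for all $x$. If equality holds for
at most one point, then $\mu\le2/q<\mu^*(c)$. If it holds for two points $x_1,x_2$, then $c\le3$
and $\mu\le1+1/q=\mu^*(3)$. When $\mu=\mu^*(c)$ we have $c=3$, and
$\Psi(x_1+x_2)=\Psi x_1+\Psi x_2$ has dimension $2$. So $\Psi=\End(A)$.

Let $a\ge2$. For a point $\psi$ of $\PG(\Psi/\langle\iota\rangle)$, let $E(\psi)$ be the number
of its eigenpoints in $A$. Counting the pairs $(\psi,x)$ with $x$ an eigenpoint of $\psi$, we get
\begin{equation}\label{X}
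\mu(\Psi)=[a]+q^{a-c}+(q-1)q^{-c}X,\qquad X:=\sum_\psi(E(\psi)-[a]).
\end{equation}
So the required inequality reads $X\le X^*:=q^{\min\{c,a+1\}-1}$.

Call $\psi$ \emph{good} if it has a representative $\xi\otimes p$ of rank one, which is then
unique. A good point contributes $1$ to $X$ if $p\in A$ and $\xi(p)\ne0$, and $0$ otherwise. Any
other point contributes at most $-1$. Indeed, it has $E\le[a-1]+[2]$ if $a\ge3$, and
$E\le\min\{3,q\}$ if $a=2$.

Two good points sharing a tensor factor span a line of good points, which we call a
\emph{pencil}. If any other line has three good points, then $\iota$ is a sum of three maps of
rank one. In that case $a=2$, the three maps are orthogonal idempotents, and the line comes from
a diagonal algebra.

\begin{claim}\label{end}
If $\Psi\le\End(A)$, elementary or not, then $X\le X^*$, apart from the stated exception, where
$X=3$.
\end{claim}
\begin{proof}
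\fbox{Suppose $(q,a)\ne(2,2)$.} We may assume that there is a good point $\psi_0=\xi\otimes p$.
We sum along the lines through $\psi_0$. A line with at most one further good point contributes
at most $2-q\le0$.

First assume that $\psi_0$ can be chosen with $\xi(p)=0$. Then no diagonal line passes through
it. Let $l$ and $k$ be the dimensions of $\Psi\cap(A^*\otimes p)$ and $\Psi\cap(\xi\otimes A)$,
ordered so that $l\ge k$. Then $l\le a+1$ and $l+k-1\le c$. If $k=1$, we get
$X\le q^{l-1}\le X^*$. If $k\ge2$, the sum of the two spaces contains $(q^{l-1}-1)[k-1]$ lines
through $\psi_0$ which are not pencils. Each contributes at most $-1$: either $q\ge3$, or
$a\ge3$ and maps of rank two are not good. Thus
\[ X\le q^{l-1}+q^{k-1}-(q^{l-1}-1)[k-1]\le q+1\le X^*. \]

Otherwise there are no pencils, since every pencil contains a map of rank one and trace zero. A
diagonal line through $\psi_0$ contributes $2-(q-2)^2$. So $X\le1$ for $q\ge4$. For $q=3$, such a
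line is determined by two points of $\ker\xi$, whence $X\le1+\min\{[c-1],6\}\le X^*$.

\medskip\noindent
\fbox{Suppose $q=a=2$.} If some line of $A$ consists of common eigenpoints, then
$\Psi\leq\langle\iota\rangle+\xi\otimes A$ for some $\xi$, and $X\le2^{c-1}=X^*$. Otherwise there
are $g\le3$ common eigenpoints, and $g=3$ is the exception. So let $g\le2$.

Let $y$ be the number of incident point-line pairs $(x,H)$ of $A$ with $\Psi x\le H$. Then
$y=4\mu-7\le7+2g$. The tensors $x\otimes H\in A\otimes A^*$ annihilate $\Psi$, so they span at
most $8-c$ dimensions. It suffices to show $y\le11,9,7,5$ for $c\le2$, $c=3$, $c=4$, $c\ge5$
respectively.

For $c\ge5$ the tensors lie in a plane. No plane consists of traceless tensors of rank one, so
$y\le5$. For $c\leq4$, the bound $y\le7+2g$ leaves two cases.

Let $g=2$ and $c\in\{3,4\}$. At most seven pairs have $x$ on the line $\ell$ joining the two
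eigenpoints, and they span four dimensions. Reducing $x$ modulo $\ell$, we see that there is no
further pair if $c=4$. If $c=3$, all further pairs have the same $H$, so there are at most two.

Let $g=1$ and $c=4$, with eigenpoint $p$. The pairs with $x\ne p$ map into a $2$-space of
$(A/p)\otimes A^*$. A fibre has two elements only if $p\in H$, and the sum of two different images
of this kind has rank two. So $y\le3+4$.
\end{proof}

It remains to treat $\Psi\not\le\End(A)$. Put $\Psi_A:=\Psi\cap\End(A)$. No point outside
$\Psi_A$ contributes positively. So Claim~\ref{end} gives $X\le X^*$; if $\Psi_A$ is the
exception, then $X\le3<X^*$.

If $X=X^*$, then $\Psi_A\ne\langle\iota\rangle$ and every point outside $\Psi_A$ is good. Let
$\xi\otimes p$ be such a point and let $\psi\in\Psi_A$. Then
$\xi\otimes p+\psi\equiv\xi'\otimes p'$ modulo $\iota$. Reducing the values modulo $A$, we may
take $\xi'=\xi$, so $\psi\equiv\xi\otimes(p'-p)$. By uniqueness, all points share the factor
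$\xi$. Hence $\Psi$ is elementary, a contradiction.
\end{proof}

\begin{theorem}\label{thmstar}
In Case {\rm(I)}, $|S|\le M_1(s)$.
\end{theorem}
\begin{proof}
Take $A$ as in Lemma~\ref{centre}. Let $\Psi\le\Hom(A,V^*)$ be spanned by
$\iota:x\mapsto\beta(x,\cdot)$ and by the restrictions of the alternating forms annihilating $L$.
Call a totally singular $H\le A$ \emph{deep} if $\Psi|_H=\langle\iota|_H\rangle$. In that case
$\St(H)\le L$. So, by Lemma~\ref{starcore}, we may assume that there is no deep $a$-space.

Put $c:=\sigma_{a+1}-s=m-b$. The definition of $M_1^\circ$ can be rewritten as
\begin{equation}\label{M1mu}
M_1^\circ(s)=\frac{q^{m-3}\mu^*(c)-[a+1]}{q-1}+[a]\frac{\vartheta(m)}q
+q^{a-1}\min\{q^{b-1},\vartheta(f)\}-\sum_{i=0}^aq^i[i].
\end{equation}
The lines of $S$ through a singular point $x\in A$ are the singular points of
$(\Psi x)^\perp/x$. There are $[m-2-\dim\Psi x]+O(q^n)$ of them. Since $|S|\ge M_1^\circ(s)$,
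\begin{equation}\label{mu}
\mu:=\sum_{x\in A\text{ singular}}q^{1-\dim\Psi x}\ \ge\ \mu^*(c)-\varepsilon,\qquad
0\le\varepsilon\ll q^a.
\end{equation}

If $\dim A\le a$, then \eqref{mu} forces $A$ to be totally singular of dimension $a$. As $A$ is
not deep, $\gtrsim q^a$ of its points have $\dim\Psi x\ge2$, against \eqref{mu}. So
$\dim A=a+1$. Write $\dim\Psi=c'+1$. Since $\dim(A\wedge V)=\sigma_{a+1}+1$,
\begin{equation}\label{tail}
c'-c\ \ge\ \dim L/(L\cap(A\wedge V)).
\end{equation}
Let $E'(\psi)$ count the singular points $x\in A$ with $\psi x\in\langle\iota x\rangle$. As in
\eqref{X},
\begin{equation}\label{Eprime}
\mu=q^{-c'}\Bigl(\nu(A)+(q-1)\sum_{\psi\in\PG(\Psi/\langle\iota\rangle)}E'(\psi)\Bigr).
\end{equation}
For a totally singular hyperplane $H$ of $A$, the points $\psi$ which are multiples of $\iota$ on
$H$ form a subspace $\Pi_H$. It is proper, as $H$ is not deep. If $A$ is not totally singular,
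there are at most two such $H$.

We first reduce to the case where $A$ is totally singular and $\Psi$ is elementary.

\medskip\noindent
\fbox{Suppose $a\to\infty$.} The kernels of the maps $\psi-y\iota$, $y\in\FF_q$, are proper
subspaces of $A$. They meet pairwise inside $\ker\iota$, which has dimension at most $1$. So all
but the largest together contain $\ll q^a$ points. Up to such an error, $E'(\psi)=[a]$ if $\psi$
lies in some $\Pi_H$, and $E'(\psi)\le[a]-q^{a-2}$ otherwise. By \eqref{mu} and \eqref{Eprime},
the proportion of points lying in no $\Pi_H$ tends to $0$.

Two proper subspaces miss at least a quarter of the points. So $A$ is totally singular, and the
points of the $\Pi_H$ are the good points. Fix one of them. The pencils through it fill two
subspaces, and every other line through it has at most one further good point. If both subspaces
were proper, at least an eighth of all points would fail to be good. So $\Psi$ is elementary.

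\medskip\noindent
\fbox{Suppose $a$ is bounded.} By Lemma~\ref{centre}, $c'$ is bounded too. Both $\mu$ and
$\mu^*(c)$ are multiples of $q^{-c'}$, so \eqref{mu} gives $\mu\ge\mu^*(c)\ge\mu^*(c')$. The map
$\iota$ is injective, since otherwise $A$ contains the nucleus of the quadric and
$\mu\le\nu(A)=[a]$.

Assume that $A$ is not totally singular. We have $E'(\psi)\le[a]+1$. Equality requires
$\psi\in\Pi_H$ for some $H$, with a singular eigenpoint outside $H$. For each $H$ there are at
most $\min\{q^{c'-2},q^{a-1}\}$ such $\psi$. So
$\sum(E'(\psi)-[a])\le q^{\min\{c',a+1\}-1}$. As $\nu(A)<[a+1]$, Equation~\eqref{Eprime} gives
$\mu<\mu^*(c')$, a contradiction.

So $A$ is totally singular. Suppose that $\Psi$ is not elementary. Then Lemma~\ref{operators}
gives $c'=c$ and $\Psi A\le\iota A$; for the exception, note that $\mu^*(2)+1/4<\mu^*(1)$. By
\eqref{tail}, all lines of $S$ meet $A$. Every space $(\Psi x)^\perp$ is the perp of a subspace
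of $A$, so it has $\theta=\vartheta(m)$. Therefore
\[ |S|=\frac{q^{m-3}\mu-[a+1]}{q-1}+[a+1]\frac{\vartheta(m)}q-\sum_{i=0}^aq^i[i]. \]
By Lemma~\ref{operators} and \eqref{M1mu}, this is at most $M_1(s)$.

\medskip
Finally, let $A$ be totally singular and $\Psi$ elementary. Since no hyperplane is deep,
$\Psi=\langle\iota\rangle\oplus(\Xi\otimes p)$ with $\Xi\le A^*$ and $p\in V^*$. In particular
$c'\le a+1$. All members of $\Psi$ are alternating on $A$, so $A$ lies in the hyperplane
$B:=\ker p$.

The lines of $\Delta\setminus S$ meeting $A$ are those which meet $A\setminus\Xi^\perp$ and do
not lie in $B$. By \eqref{deg}, each point $x$ of $A\setminus\Xi^\perp$ is on
\[ q^{m-4}+(\vartheta(m)-\theta_B)/q-q^{m-4}\,\mathbf 1_{x\in\Rad(B)} \]
of them. Either $\Rad(B)=0$, or $\Rad(B)$ is a point and $\theta_B=\vartheta(m)$. As
$q^{a+n}\ll q^m$, in both cases there are at least
\[ q^{m-4}\bigl([a+1]-[a+1-c']-1\bigr) \]
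such lines. With $c$ in place of $c'$, this is exactly the number of lines of $\Delta$ meeting
$A$, minus $M_1^\circ(s)$. By \eqref{tail}, at most $q^{2a+2}[c'-c]$ lines of $S$ miss $A$. This
number is $0$ if $c'=c$, and is $\ll q^{m-4}$ in any case. So $|S|\le M_1^\circ(s)$.
\end{proof}

\subsection{Size of $S$ in Case (II)}\label{clique}
Assume that Case (II) holds, so that $w\ge(3/5-o(1))m$.

\begin{lemma}\label{cliquecore}
If $S$ contains all totally singular lines of a $w$-space $W$, then $|S|\le M_2(s)$.
\end{lemma}
\begin{proof}
Suppose $|S|>M_2(s)$. By \eqref{rich}, the number $g$ of lines of $S$ not in $W$ exceeds
$\gamma(w,t)$.

The image $T$ of $L$ in $\ext V/\ext W$ has dimension $t$. Define the \emph{multiplicity} of a
point of $T$ as the number of lines of $S$ mapped to it. The points of positive multiplicity span
$T$. A line missing $W$ is determined by its image, which lies outside $W\otimes(V/W)$. A line
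meeting $W$ in a point $x$ has an image $x\otimes y$ of rank one in $W\otimes(V/W)$. The
multiplicity of that point is at most $\deg_{W+y}(x)-\deg_W(x)\le q^{w-1}$.

\medskip\noindent
\fbox{Suppose $t>n-10$.} As $g\gtrsim q^{w+t}$, there are $\gtrsim q^t$ points of rank one.
Regard them as lines of $W\oplus(V/W)$ and apply Corollary~\ref{small}. The point it provides lies
in one of the two summands. Since $t-\dim(V/W)\to\infty$, it lies in $V/W$. So all but $\ll q^t$ of
the points of rank one belong to a space $A\otimes y\le T$ of dimension $t'=t-O(1)$.

If $t'=t$, then $S$ is contained in a quasi-clique, against Lemma~\ref{column}. If $t'<t$, that
lemma gives $|S|\le\lambda_w+\gamma(w,t')+\varepsilon$ with $\varepsilon\ll q^{w+t}$. But
$\gamma(w,t)-\gamma(w,t')\gtrsim q^{w+t}$, a contradiction.

\medskip\noindent
\fbox{Suppose $t\le n-10$.} Now $g<q^{w+n-11}$, so $W$ is rich by \eqref{rich}. All multiplicities
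are then at most $q^{w-2}$. If $T\not\le W\otimes(V/W)$, then
$g\le q^{w-3}([t]-1)+[t]<\gamma(w,t)$. So $T\le W\otimes(V/W)$. For $j=0$ we get
$g\le\gamma(w,t)$ at once, so let $j>0$.

If all points of $T$ have rank one, then $T=A\otimes y$ or $T=x\otimes Y$. The first case is
excluded by Lemma~\ref{column}. In the second, $g\le q^{w-3}[t]$ if $x\notin R$, and $g$ is bounded
by \eqref{R} if $x\in R$. Both bounds are at most $\gamma(w,t)$. So the number $u$ of points of rank
one is less than $[t]$, and Lemma~\ref{rankone} applies.

Call $x\otimes y$ \emph{heavy} if $x\in R$ and $x\perp y$. Let $v\le u$ be the number of heavy
points of $T$. By \eqref{table} and Lemma~\ref{rankone},
\[ g\le q^{w-3}\bigl(u+(q-1)v\bigr)\le q^{w-2}u\le q^{w-3}\bigl([t]+q^{\min\{t,2\}}-1\bigr). \]
For $j\ge3$ this is at most \eqref{H}. So $j\le2$, and $q^{n-2}[t]<q^{w-3}$. As $u<[t]$, the
inequality $g>\gamma(w,t)$ now forces $t\ge j+e$ and
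\begin{equation}\label{uv}
u+(q-1)v>[t]+q^{j-1}-1\ \text{ if }e=0,\qquad u+(q-1)v\ge[t]+q^j-1\ \text{ if }e>0.
\end{equation}
Put $Y_0:=R^\perp/W$, a space of dimension $e$. There are three cases.

\begin{enumerate}
\item[a)] $e=0$. For $j=1$ we have $v=0$, against \eqref{uv}. For $j=2$ the heavy points of
$W\otimes(V/W)$ form a conic, so $v\le q+1$. With Lemma~\ref{rankone}, this contradicts \eqref{uv}
for $t=2$ and for $t\ge4$. For $t=3$, either $v\le2$ and $u\le2q+1$, or $T$ is the plane of the
conic and $u=v=q+1$. Both contradict \eqref{uv}.

\item[b)] $e>0$ and $j=1$. The heavy points are those of $R\otimes Y_0$. By \eqref{uv}, $v>1$, so
$e=2$ and $v=q+1$. Then \eqref{uv} and Lemma~\ref{rankone} give $t=3$ and $u=2q+1$. The points of
rank one lie on a conic, so they fill two lines, namely $R\otimes Y_0$ and some $A\otimes y$ with
$y\in Y_0$. By \eqref{table}, $g\le\gamma(w,3)$.

\item[c)] $e>0$ and $j=2$. Here \eqref{uv} forces $u=v=[t-1]+q$. So $T\le R\otimes(V/W)$, and each
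space $Y_x$ lies in $x^\perp/W$, which has dimension $e+1\le3$. By \eqref{greedy},
$[t_1]+q[t_2]\ge[t-1]+q$, where $t_2\le t_1\le e+1$ and $t_1+t_2\le t$. Since $t\ge e+2$, we get
$t_1+t_2=t$, and $(t_1,t_2)$ is $(e+1,1)$ or $(2,2)$.

Equality holds in \eqref{greedy}, and the image of $T$ in $(R/x_1)\otimes(V/W)$ has dimension $t_2$.
So the $q$ spaces $Y_x$ with $x\ne x_1$ coincide, and hence lie in $Y_0$. In particular $(2,2)$
needs $e=2$, so that $t=e+2$ in both cases. At least $q+[e]$ points $x\otimes y$ of $T$ have
$y\in Y_0$. By \eqref{table}, $g\le\gamma(w,t)$.
\end{enumerate}
Each case contradicts $g>\gamma(w,t)$.
\end{proof}

\begin{theorem}\label{thmclique}
In Case {\rm(II)}, $|S|\le M_2(s)$.
\end{theorem}
\begin{proof}
Let $W'$ be the subspace given by Theorem~\ref{structure}, and $w'$ its dimension. Let $\Phi$ be
the space of alternating forms on $W'$ annihilating $L\cap\ext W'$. It contains $\beta|_{W'}$ when
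$q$ is even. The dimension $c'$ of $\overline\Phi:=\Phi/(\Phi\cap\langle\beta\rangle)$ is bounded,
and
\[ \kappa_{w'}-c'=\dim(L\cap\ext W')\le s<\kappa_{w+1}. \]
So $w'\le w+1$. As $|S|\ge\lambda_w$, Lemma~\ref{fourier} gives $w'\ge w$, and also $c'=0$ if
$w'=w$. In the latter case Lemma~\ref{cliquecore} applies.

Let $w'=w+1$, so that $c'\ge c:=w-t$. The mean in Lemma~\ref{fourier} is at most
\[ p(c'):=q^{-c'}+(1-q^{-c'})q^{-2}, \]
with equality exactly when $\rk=2$ on $\overline\Phi\setminus\{0\}$. A quasi-clique in $W'$ is cut
out by a $c$-dimensional space of forms of rank two, so its mean is $p(c)$. Since $c'$ is bounded,
a mean smaller than $p(c)$ is smaller by $\gtrsim1$. So the maximality of $S$ gives $c'=c$, whence
$L\le\ext W'$, and every non-zero class has a representative of rank two.

As $\beta|_{W'}$ has rank greater than $6$, these representatives form, with $0$, a linear space. A
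linear space of decomposable $2$-forms either has a common factor or is the exterior square of a
$3$-space. In the first case $S$ is a quasi-clique, and Lemma~\ref{column} applies.

In the second case $t=w-3$, and $S$ consists of the lines of $\Delta$ in $W'$ which meet a subspace
$B$ of dimension $w-2$. Thus $|S|=\sum_x\deg_{W'}(x)-q\lambda(B)$, where $x$ runs over the singular
points of $B$. This differs from a quantity depending only on $q$ and $w$ by
\[ ([w-2]-[w-4])\,\theta_B+[w-3]\,\theta_{W'}/q+O(q^m). \]
By maximality, $B$ and $W'$ are rich. Choose rich subspaces $A<B<B'<W<W'$ of consecutive dimensions
and put $C:=C(A,W,W')$.

The set $S\setminus C$ consists of the lines of $S$ meeting $B\setminus A$ and not in $W$. The set
$C\setminus S$ consists of the lines of $\Delta$ in $W$ meeting $B'\setminus B$ and not in $B'$. All
the radicals lie in $A$, so \eqref{deg} gives
\[ |S\setminus C|=q^{w-4}\Bigl(q^{w-3}+\frac{\vartheta(w+1)-\vartheta(w)}q\Bigr),\qquad
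|C\setminus S|=q^{w-3}\Bigl(q^{w-4}+\frac{\vartheta(w)-q^{n-1}}q\Bigr). \]
These numbers are equal for $w\ne2n$, and the second is larger for $w=2n$. Hence
$|S|\le|C|\le M_2(s)$.
\end{proof}

Lemmas~\ref{row} and~\ref{column} give $M(s)\ge\max\{M_1(s),M_2(s)\}$. The opposite inequality is
Lemma~\ref{starcore} for $a=0$, and Theorems~\ref{thmstar} and~\ref{thmclique} otherwise. So there is
no sequence of counterexamples, and the Main Theorem is proved.\hfill$\square$

\begin{remark}\label{rem}
The hypothesis on $n$ cannot be dropped. For $(n,e)=(3,0)$ and $q$ odd the minimum distance is
$q^5-q^2$ by \cite[Theorem 1.1]{KG}, whereas for $e=0$ and large $n$ it is $q^{4n-7}$. Our argument
does not give a numerical value for $n_0$, and the least admissible value remains to be found.
\end{remark}

\end{document}
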